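\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exc}{Exc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{The isotriviality of smooth families along special foliations}
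\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the isotriviality theorem for smooth families over special varieties to special foliations, allowing transcendental leaves and arbitrary singularities. When the base is of log-general type, or projective and not uniruled, we also prove a sharp bound: the variation along any subsheaf of the tangent sheaf is at most the numerical dimension of its canonical class.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\bC$. By the work of Parshin and Arakelov, a smooth family of curves of genus at least two cannot vary over a non-hyperbolic curve. Campana predicted the same behaviour for canonically-polarized manifolds over any \emph{special} base, that is, a base with no fibration onto a positive-dimensional orbifold of general type. Taji proved this in \cite{Taj16}, building on work of Viehweg--Zuo, Jabbusch--Kebekus and Campana--P\u{a}un, and later enlarged the class of fibres.

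\begin{thm}[Isotriviality over a Special Base, {\cite[Thm.~1.1]{Taj20}}]\label{taji}
A smooth projective family of varieties with good minimal models over a special smooth quasi-projective variety is birationally isotrivial.
\end{thm}

See \cite{WW20} for families of pairs, and \cite{CZ26} for Viehweg hyperbolicity over Deligne--Mumford stacks. These results concern the whole tangent bundle of the base. Here we impose a condition only on a foliation, and conclude that the family does not vary in its directions. If the leaves are algebraic, one can restrict the family to a leaf and apply Theorem~\ref{taji}. For transcendental leaves there is no such reduction.

Throughout, $f:X^\circ\to Y^\circ$ is a smooth projective family of varieties with good minimal models, and $Y$ is a smooth projective compactification of $Y^\circ$ with reduced simple normal-crossing (snc) boundary $D$. A \emph{distribution} is a saturated subsheaf $\sG\subseteq T_Y$. It is a \emph{foliation} if it is closed under the Lie bracket. We put
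$$K_{\sG,D}:=-c_1\bigl(\sG\cap T_Y(-\log D)\bigr).$$
The \emph{variation along $\sG$}, written $\Var_{\sG}(f)$, is the generic rank on $\sG$ of the Kodaira--Spencer map of a relative good minimal model of $f$. For canonically-polarized fibres this is the Kodaira--Spencer map of $f$ itself. By \cite[Thm.~7.2]{Kaw85} we have $\Var_{T_Y}(f)=\Var(f)$.

\begin{defn}[Special Foliations]\label{special}
A \emph{quotient} of a foliation $\sG$ on $(Y,D)$ is a fibration $h:Y\rto Z$ together with a foliation $\sH$ on $Z$ such that $dh(\sG)=h^*\sH$ generically. The quotient is \emph{of general type} if $\sH\neq0$ and, on every neat model $(Z,\Delta)$ of the orbifold base of $h$ (Definition~\ref{neat}), the divisor
$$K_{\sH,\Delta}+\eps(K_Z+\Delta)$$
is big for all small $\eps>0$. We call $\sG$ \emph{special} if it has no quotient of general type.
\end{defn}

For $\sG=T_Y$ the displayed divisor is $(1+\eps)(K_Z+\Delta)$, so $T_Y$ is special exactly when $Y^\circ$ is. Other examples are the foliations whose logarithmic tangent sheaf is semistable of non-negative degree for some polarization (Proposition~\ref{examples}).

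\begin{thm}[Isotriviality along Special Foliations]\label{main}
Let $\sG$ be a foliation on $(Y,D)$, with arbitrary singularities. If $\Var_{\sG}(f)>0$, then $\sG$ has a quotient of general type of rank at least $\Var_{\sG}(f)$. If $\sG$ is special, then $\Var_{\sG}(f)=0$, and $f$ is birationally isotrivial over the Zariski closure in $Y^\circ$ of a very general leaf.
\end{thm}

The case $\sG=T_Y$ is Theorem~\ref{taji}. Our second result is quantitative and needs no integrability. For a pseudo-effective divisor $L$ on a variety of dimension $d$, and an ample divisor $A$, we define the \emph{numerical dimension} by
$$\nu(L):=\max\bigl\{k\in\mathbb N\ \big|\ \liminf_{\eps\to0^+}\eps^{k-d}\vol(L+\eps A)>0\bigr\}.$$
For nef $L$ this is the largest $k$ with $L^k\not\equiv0$.

\begin{thm}[The Variation along a Distribution]\label{num}
Assume that $K_Y+(1-\delta)D$ is pseudo-effective for some $\delta>0$. Then every distribution $\sG$ on $Y$ satisfies
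$$\Var_{\sG}(f)\leq\nu(K_{\sG,D}).$$
\end{thm}

The assumption holds if $K_Y+D$ is big, and also if $Y$ is not uniruled. The theorem extends the numerical form of the Kebekus--Kov\'acs inequality \cite[Thm.~1.2]{Taj20} from $T_Y$ to its subsheaves. Since a family of maximal variation has a base of log-general type \cite{PS17}, we obtain the following strengthening of Viehweg hyperbolicity.

\begin{cor}[Hyperbolicity in Every Direction]
If $f$ has maximal variation, then $\nu(K_{\sG,D})\geq\rk\sG$ for every distribution $\sG$ on $Y$.
\end{cor}

\begin{rem}[Sharpness]
Let $Y$ be a smooth compact quotient of the $d$-dimensional polydisc by an irreducible lattice coming from a totally indefinite quaternion algebra. At a suitable level it carries a family of abelian varieties of maximal variation. Let $\sG$ be spanned by $r$ of the factors, $0<r<d$. Then $\Var_{\sG}(f)=r=\nu(K_{\sG})$, so Theorem~\ref{num} is sharp in every rank. Moreover $\kappa(K_{\sG})=-\infty$. Indeed, the norm of a section of $mK_{\sG}$ is plurisubharmonic along the dense complementary leaves, hence constant, and $K_{\sG}$ is not torsion. Thus $\nu$ cannot be replaced by the Kodaira dimension.
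\end{rem}

One would like to merge the two theorems by showing, with no assumption on $Y$, that the quotient in Theorem~\ref{main} satisfies $\nu(K_{\sH,\Delta})\geq\rk\sH$. We do not prove this. Nor do we reprove Theorem~\ref{taji}: it is used once, to reduce both results to statements about the position of $\sG$ relative to Campana's core.

The proof of Theorem~\ref{main} rests on the slope theory of Campana and P\u{a}un \cite{CP19} and on Miyaoka's use of slopes to force brackets to vanish. The adjoint divisors in Definition~\ref{special} are modelled on those of Pereira and Svaldi \cite{PS19}. For Theorem~\ref{num} we prescribe a Ricci curvature and apply the Chern--Weil formula, as in the semistability proofs of Enoki, Guenancia and Guenancia--Taji \cite{Eno88,Gue16,GT22}. Passing from a trace estimate to a volume bound follows an idea of Wu and Yau \cite{WY16}. Foliations also appear in the isotriviality theorem of Amerik and Campana \cite{AC18}, but there the leaves are the members of the family.

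\section{Preliminaries}

A \emph{smooth pair} $(Z,\Delta)$ consists of a projective manifold and a divisor $\Delta=\sum(1-1/m_\Delta(P))P$ with snc support, where $m_\Delta(P)\in\{1,2,\dots,\infty\}$. For $\bQ$-divisors, $L\leq L'$ means that $L'-L$ is $\bQ$-linearly equivalent to an effective divisor.

A \emph{fibration} $h:Z\rto W$ is a dominant rational map such that $\bC(W)$ is algebraically closed in $\bC(Z)$. For any rational map $h$, the pull-back $h^*$ of divisors is computed on the domain of $h$. It preserves effectivity and pseudo-effectivity. We identify a distribution with its generic fibre, and form sums and intersections at the generic point.

\begin{defn}[Canonical Class of a Distribution]
Fix an adapted Galois cover $\gamma$ of $(Z,\Delta)$, and let $T_\Delta\subseteq\gamma^*T_Z$ be the orbifold tangent bundle \cite[Sect.~5]{CP19}. At a general point of a component $\{x=0\}$ of multiplicity $m$, it is generated by $x^{1-1/m}\partial_x$ and the other coordinate fields. A distribution $\sF$ determines a saturated subsheaf $\sF_\Delta\subseteq T_\Delta$. Then $c_1(\sF_\Delta)=-\gamma^*K_{\sF,\Delta}$, where
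$$K_{\sF,\Delta}:=-c_1(\sF)+\sum_{\sF\text{ not tangent to }P}\Bigl(1-\frac1{m_\Delta(P)}\Bigr)P .$$
For reduced $\Delta$ this agrees with the definition in the introduction.
\end{defn}

\begin{defn}[Neat Models and the Orbifold Base]\label{neat}
Let $h:(Z,\Delta)\rto W$ be a fibration onto a projective manifold. For a prime divisor $P\subset W$ put
$$m_{\Delta_W}(P):=\min_Q\ e_Q\cdot m_\Delta(Q),\qquad \min\emptyset:=\infty .$$
Here $Q$ runs over the prime divisors of $Z$ dominating $P$, and $e_Q$ is the multiplicity of $Q$ in $h^*P$. The model $(W,\Delta_W)$ is \emph{neat} if $\Delta_W$ has snc support and no prime divisor of $Z$ has an image of codimension at least two. The fibration is \emph{of general type} if $K_W+\Delta_W$ is big on a neat model.
\end{defn}

\begin{rem}[Properties of Neat Models]\label{neatrem}
Neat models exist: extract the valuations of $\bC(W)$ induced by the finitely many contracted divisors, and take a log-resolution. A log-resolution of a neat model is again neat, and its exceptional divisors have coefficient one. Hence being of general type does not depend on the neat model. The notion is that of Campana \cite{Cam11}; compare \cite[Sect.~4]{Taj16}.

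Neat orbifold bases are also transitive. If $W$ is neat for $(Z,\Delta)$ and $S$ is neat for $(W,\Delta_W)$, then $S$ is neat for $(Z,\Delta)$, with the same boundary. This is because the numbers $e_Q$ are multiplicative.
\end{rem}

\begin{lem}[Pull-Back Inequality]\label{pull}
Let $h:(Z,\Delta)\rto(W,\Delta_W)$ be neat. Let $\sF_0\subseteq\sF$ and $\sQ_0\subseteq\sQ$ be distributions on $Z$ and $W$, respectively, such that $dh$ induces a generic isomorphism $\sF/\sF_0\to h^*(\sQ/\sQ_0)$. Then
$$K_{\sF,\Delta}-K_{\sF_0,\Delta}\geq h^*\bigl(K_{\sQ,\Delta_W}-K_{\sQ_0,\Delta_W}\bigr).$$
\end{lem}

\begin{proof}
We work at the generic point of a prime divisor $Q=\{y=0\}$ of $Z$, on a cover dominating both adapted covers. We claim that $dh$ maps $T_\Delta$ into $h^*T_{\Delta_W}$. This is clear if $Q$ dominates $W$. Otherwise $Q$ dominates a divisor $\{x=0\}$ with $h^*x=y^e$, and the respective multiplicities satisfy $m'\leq em$. Then $y^{1-1/m}\partial_y(x)=e\,y^{e-1/m}$ is divisible by $x^{1-1/m'}=y^{e-e/m'}$, which proves the claim.

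Since $h(Q)$ has codimension at most one, $\sQ$ and $\sQ_0$ define subbundles of $T_{\Delta_W}$ there. So the given generic isomorphism is regular along $Q$. Now take determinants.
\end{proof}

\begin{lem}[The Orbifold Bracket, cf.~{\cite[Sect.~5]{CP19}}]\label{bracket}
For a distribution $\sE$ on $(Z,\Delta)$, the Lie bracket induces a linear map $\sE_\Delta\otimes\sE_\Delta\to T_\Delta/\sE_\Delta$ that is regular in codimension one.
\end{lem}

\begin{proof}
The map $\sE\otimes\sE\to T_Z/\sE$ is linear and regular, so it suffices to consider the generic point of a component $P$ of $\Delta$. If $\sE$ is tangent to $P$, then $\sE_\Delta=\gamma^*\sE$. Brackets of its sections are then tangent to $P$, and so lie in $T_\Delta$. If $\sE$ is not tangent to $P$, then $T_\Delta/\sE_\Delta=\gamma^*(T_Z/\sE)$.
\end{proof}

The \emph{core} of $(Y,D)$ is an almost holomorphic fibration $g:Y\rto S$ whose very general fibres are special as logarithmic pairs, and which is either constant or of general type \cite{Cam11}.

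\begin{prop}[Reduction to the Core]\label{core}
For every distribution $\sG$ on $Y$ we have $\Var_{\sG}(f)\leq\rk dg(\sG)$.
\end{prop}

\begin{proof}
By Theorem~\ref{taji}, the family has variation zero over a very general fibre of $g$. By \cite[Thm.~7.2]{Kaw85}, the Kodaira--Spencer map of a relative good minimal model then vanishes generically on $\ker dg$.
\end{proof}

\section{The orbifold positivity of foliations}

Let $(Z,\Delta)$ be a smooth pair and $\alpha$ a movable curve class on $Z$. Slopes on the adapted cover are taken with respect to $\gamma^*\alpha$. Harder--Narasimhan filtrations exist, and $\mu_{\min}$ is additive under tensor products modulo torsion. The filtration of a sheaf $\sF_\Delta$ is Galois-invariant, so its terms come from distributions on $Z$. For these facts see \cite[Sects.~2 and~5]{CP19}. By \cite{BDPP}, a divisor is pseudo-effective if and only if it is non-negative on all movable classes, and big if and only if it is positive on all non-zero ones.

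\begin{thm}[Campana--P\u{a}un, {\cite[Thms.~1.1, 1.3 and Sect.~3]{CP19}}]\label{cp}\
\begin{enumerate}
\item A foliation $\sP$ with $\mu_{\min}(\sP_\Delta)>0$ has algebraic leaves.
\item If $K_Z+\Delta$ is pseudo-effective, so is $K_{\sF,\Delta}$ for every distribution $\sF$.
\item Let $\sQ$ be the foliation by the fibres of a morphism $Z\to Z_1$. If $K_Z+\Delta$ is pseudo-effective on the very general fibre, then $K_{\sQ,\Delta}$ is pseudo-effective.
\end{enumerate}
\end{thm}

The \emph{positive part} of a foliation $\sF$ is the distribution $\sP\subseteq\sF$ given by the largest Harder--Narasimhan term of $\sF_\Delta$ with $\mu_{\min}>0$, or zero if there is none. It is a foliation. Indeed, $\mu_{\max}(\sF_\Delta/\sP_\Delta)\leq0$, so the map $\sP_\Delta\otimes\sP_\Delta\to\sF_\Delta/\sP_\Delta$ of Lemma~\ref{bracket} vanishes.

The next statement is close in spirit to Campana's results on slope rational connectedness \cite{Cam16}.

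\begin{prop}[Positive Foliations are Vertical]\label{vertical}
Let $g:(Z,\Delta)\rto S$ be a fibration of general type, and let $\sP$ be a foliation with $\mu_{\min}(\sP_\Delta)>0$. Then $\sP\subseteq\ker dg$.
\end{prop}

\begin{proof}
By Theorem~\ref{cp}(1), $\sP$ is tangent to the fibres of a fibration $Z\rto Z_1$. Let $h:Z\rto Z_2$ be the fibration whose function field is the algebraic closure of $\bC(Z_1)\bC(S)$ in $\bC(Z)$. Suppose that the assertion fails, so that $\dim Z_2>\dim Z_1$. Choose a neat model $(S,\Delta_S)$, and then a neat model $(Z_2,\Delta_2)$ for which $Z_2\to Z_1$ and $u:Z_2\to S$ are morphisms.

If a prime divisor $P\subset Z_2$ appears with multiplicity $e>0$ in $u^*R$, where $R\subset S$ is a prime divisor, then
\begin{equation}\label{orbmor}
e\cdot m_{\Delta_2}(P)\geq m_{\Delta_S}(R).
\end{equation}
When $P$ dominates $R$, this follows from the definitions. Otherwise no divisor of $Z$ dominates $P$, because $S$ is neat, and so $m_{\Delta_2}(P)=\infty$.

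A general fibre $F$ of $Z_2\to Z_1$ is generically finite over its image in $S$. Let $W\subseteq Z_2$ be the preimage of a very general complete intersection in $Z_1$ of dimension $\dim S-\dim F$. Then $W\to S$ is dominant and generically finite, and (\ref{orbmor}) persists for $(W,\Delta_2|_W)$.

Locally, $K_S+\Delta_S$ is generated by $\bigwedge x_i^{1/m_i}\,dx_i/x_i$. By (\ref{orbmor}), the pull-back of this form has order at least $1/m-1$ along a prime divisor of $W$ of multiplicity $m$. Thus $K_W+\Delta_2|_W\geq u^*(K_S+\Delta_S)|_W$ is big, and therefore so is $K_F+\Delta_2|_F$.

Let $\sQ\neq0$ be the foliation by the fibres of $Z_2\to Z_1$. By Theorem~\ref{cp}(3), $K_{\sQ,\Delta_2}$ is pseudo-effective. Since $dh(\sP)=h^*\sQ$, Lemma~\ref{pull} shows that $\sP_\Delta/(\ker dh)_\Delta$ has non-positive degree. This contradicts $\mu_{\min}(\sP_\Delta)>0$.
\end{proof}

\section{Foliations of general type in the parametrizing space}

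A foliation need not descend to the core. We therefore pass to a smallest quotient lying over the core.

\begin{thm}[Construction of the Quotient]\label{quotient}
Let $g:(Y,D)\rto S$ be a fibration of general type, and let $\sG$ be a foliation with $p:=\rk dg(\sG)>0$. Then $\sG$ has a quotient of general type of rank $p$.
\end{thm}

\begin{proof}
\textbf{Step 1: The minimal quotient.}
Choose $x_1,\dots,x_p\in\bC(S)$ whose differentials are independent on $\sG$. Choose rational sections $v_i$ of $\sG$ with $v_i(x_j)=\delta_{ij}$. The foliation $\sG_0:=\sG\cap\ker dg$ consists of the sections of $\sG$ that kill all $x_j$. Hence $[v_i,\sG_0]\subseteq\sG_0$, and the $v_i$ preserve the field of rational first integrals of $\sG_0$. This field contains $\bC(S)$ and is algebraically closed in $\bC(Y)$. It therefore defines a quotient of $\sG$ of rank $p$ through which $g$ factors.

Among all such quotients, take one, $(Z,\sH)$, of least dimension. Let $(Z,\Delta)$ be any neat model, and write $g$ also for the map $Z\rto S$. This map is of general type by Remark~\ref{neatrem}, and $\sH\cap\ker dg=0$. A quotient of $\sH$ through which $g$ factors still has rank $p$. By minimality:
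\begin{equation}\label{minimal}
\text{every quotient of $\sH$ through which $g$ factors is birational.}
\end{equation}

For every movable class, the positive part of $\sH$ lies in $\ker dg$ by Proposition~\ref{vertical}, and so is zero. Thus $\mu_{\max}(\sH_\Delta)\leq0$ for every movable class. In particular, $L:=K_{\sH,\Delta}$ is pseudo-effective.

In Steps 2 and 3 we fix a movable class $\alpha\neq0$ with $L\cdot\alpha=0$. Then $\sH_\Delta$ is semistable of slope zero.

\medskip\noindent\textbf{Step 2: The tangent bundle has no positive part.}
Let $\sP$ be the positive part of $T_Z$. By Theorem~\ref{cp}(1) and Proposition~\ref{vertical}, $\sP=\ker dh_1$ for a fibration $h_1:Z\rto Z_1$ through which $g$ factors. In particular $\sP\cap\sH=0$.

Put $\sE:=\sP+\sH$. The sheaf $\sE_\Delta/\sP_\Delta$ contains $\sH_\Delta$ as a subsheaf of the same rank, so it has non-negative degree. Since $\mu_{\max}(T_\Delta/\sP_\Delta)\leq0$, every subsheaf of $T_\Delta/\sE_\Delta$ has non-positive degree. On the other hand, every non-zero torsion-free quotient of $\sP_\Delta\otimes\sH_\Delta$ has positive degree. So the bracket
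$$\sP_\Delta\otimes\sH_\Delta\longrightarrow T_\Delta/\sE_\Delta$$
vanishes, and $[\sP,\sE]\subseteq\sE$.

This says that the subspace $dh_1(\sE_z)=dh_1(\sH_z)$ is constant as $z$ moves in a general fibre of $h_1$. Hence $h_1$ defines a quotient of $\sH$, and (\ref{minimal}) gives $\sP=0$.

It follows that $K_{\ker dg,\Delta}\cdot\alpha\geq0$. Take $S$ neat, and choose an ample $\bQ$-divisor $A_S\leq K_S+\Delta_S$. Lemma~\ref{pull} then gives
\begin{equation}\label{lower}
(K_Z+\Delta)\cdot\alpha\geq g^*A_S\cdot\alpha\geq0 .
\end{equation}

\medskip\noindent\textbf{Step 3: Strict positivity.}
We claim that $g^*A_S\cdot\alpha>0$. Call a fibration \emph{$\alpha$-trivial} if the pull-back of one, equivalently every, big divisor has degree zero on $\alpha$. This does not depend on the model of the base. If the claim fails, there is an $\alpha$-trivial fibration $h_1:Z\rto Z_1$ through which $g$ factors. Take one with $\dim Z_1$ maximal, and consider the Gauss map
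$$\phi:Z\rto\mathrm{Gr}_p(T_{Z_1}),\qquad z\longmapsto dh_1(\sH_z).$$

Let $\sO(1)$ be the Pl\"ucker bundle. The non-zero map $\det\sH\to\phi^*\sO(-1)$ shows that $\phi^*\sO(1)\leq-c_1(\sH)\leq L$. Adding to $\sO(1)$ the pull-back of a sufficiently ample divisor on $Z_1$, we get an ample divisor $B$ with $\phi^*B\cdot\alpha\leq0$. Thus the Stein factorization of $\phi$ is $\alpha$-trivial.

By maximality, $\phi$ factors through $Z_1$. In other words, $h_1$ defines a quotient of $\sH$, and is birational by (\ref{minimal}). Then a big divisor on $Z$ has degree zero on $\alpha\neq0$, which is impossible. This proves the claim.

\medskip\noindent\textbf{Step 4: Bigness.}
The movable classes of degree one against a fixed ample divisor form a compact set. On this set $L$ is non-negative. By (\ref{lower}) and Step 3, $K_Z+\Delta$ is positive wherever $L$ vanishes. Hence, for all small $\eps>0$, the divisor $L+\eps(K_Z+\Delta)$ is positive on the whole set, and so is big.
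\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Proposition~\ref{core} and from Theorem~\ref{quotient} applied to the core. If $\sG$ is special, Theorem~\ref{quotient} shows that $\sG$ is tangent to the fibres of the core. The Zariski closure of a very general leaf then lies in a very general fibre, over which $f$ is birationally isotrivial.
\end{proof}

\begin{prop}[A Class of Special Foliations]\label{examples}
Let $\sG$ be a foliation on $(Y,D)$. Suppose that, for some polarization, every torsion-free quotient of $\sG\cap T_Y(-\log D)$ has non-negative degree. Then $\sG$ is special.
\end{prop}

\begin{proof}
Suppose that $h:Y\rto(Z,\Delta,\sH)$ is a quotient of general type, with $\dim Z=e$ and $\rk\sH=r>0$. The divisor $L:=h^*K_{\sH,\Delta}$ is pseudo-effective. By Lemma~\ref{pull} and the assumption it has non-positive degree, so $L\equiv0$.

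Let $\sE$ be the preimage of $\sH$ under $dh$. Then $N:=K_Y+D-K_{\sE,D}$ is the class of an invertible subsheaf of $\Omega_Y^{e-r}(\log D)$. By Lemma~\ref{pull},
$$N+(t+1)L\geq h^*(K_Z+\Delta+tK_{\sH,\Delta}),$$
and the right-hand side has Iitaka dimension at least $e$ for large $t$. So a twist of $N$ by a unitary flat line bundle has Iitaka dimension greater than $e-r$. This contradicts the Bogomolov--Sommese theorem. That theorem remains valid after such a twist, because logarithmic forms with unitary coefficients are closed \cite{Tim87}.
\end{proof}

\section{The variation bound: an approach through Yau's theorem}

Let $d:=\dim Y$. We need Fujita approximations on which the relative canonical divisor has small degree. Such approximations were proposed by C.~Li \cite{Li21} and have been studied in connection with K-stability. We claim no novelty for the version below, and include a proof.

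\begin{lem}[Fujita Approximation with Small Discrepancy]\label{fujita}
Let $M$ be a big $\bQ$-divisor on $Y$, put $V:=\vol(M)$, and let $\tau>0$. On every sufficiently high smooth model $\pi:Y'\to Y$ there is an ample $\bQ$-divisor $P$ with
$$|P^d-V|<\tau,\qquad\pi^*M\cdot P^{d-1}<V+\tau,\qquad K_{Y'/Y}\cdot P^{d-1}<\tau .$$
\end{lem}

\begin{proof}
It suffices to find a nef $P$ on one model: pulling it back preserves the three numbers, and we may then perturb it. We use the following facts from \cite{BFJ09}. On the big cone, $\vol^{1/d}$ is concave, and $\vol$ is of class $C^1$ with derivative $d\langle M^{d-1}\rangle$ at $M$. Moreover, the positive products $\langle M^k\rangle$ are simultaneous limits of the corresponding products of Fujita approximations.

Fix an ample $A$ with $A-K_Y$ ample, and let $s$ be a large integer. Take a Fujita approximation $P_1\leq\pi_1^*(M-A/s)$, with $P_1$ ample on $\pi_1:Y_1\to Y$, and put $N:=P_1+\pi_1^*A/s$. If the approximation is close enough, then
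$$N^d\geq P_1^d+\tfrac ds\,P_1^{d-1}\cdot\pi_1^*A\geq V-o(1/s).$$
Let $G:=K_{Y_1/Y}$ and $\varphi(\lambda):=\vol(N+\lambda G/s)^{1/d}$ for $\lambda\geq0$. This function is concave. It is at most $V^{1/d}$, because $N\leq\pi_1^*M$ and $G$ is exceptional. Hence $\varphi'(1)\leq\varphi(1)-\varphi(0)=o(1/s)$.

The big divisor $sN+G$ is the sum of $K_{Y_1}$ and an ample divisor, so it has a minimal model \cite{BCHM}. On a common resolution $\rho:Y'\to Y_1$, write $\rho^*(N+G/s)=P+E$. Here $E$ is effective, $P$ is the pull-back of a nef divisor on the minimal model, and $P^d=\varphi(1)^d\to V$.

Every $\rho$-exceptional divisor is contracted on the minimal model, so $K_{Y'/Y}\cdot P^{d-1}=\rho^*G\cdot P^{d-1}$. We also have $\varphi(1+\lambda)^d\geq\vol(P+\lambda\rho^*G/s)$, with equality at $\lambda=0$. Differentiating gives
$$K_{Y'/Y}\cdot P^{d-1}\leq s\,\varphi(1)^{d-1}\varphi'(1)=o(1).$$

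Finally, $P\leq\pi^*M$ by the negativity lemma. As $P^d\to V$, the orthogonality estimate \cite[Thm.~4.1]{BDPP} gives $(\pi^*M-P)\cdot P^{d-1}\to0$. Any large $s$ therefore works.
\end{proof}

\begin{thm}[Volume Estimate]\label{volume}
Assume that $K_Y+(1-\delta)D$ is pseudo-effective for some $\delta>0$. Let $g:(Y,D)\rto S$ be a fibration of general type, $\sG$ a distribution, and $p:=\rk dg(\sG)$. For every ample divisor $A$ there is $c>0$ such that
$$\vol(K_{\sG,D}+\eps A)\geq c\,\eps^{d-p}\qquad\text{for }0<\eps\leq1 .$$
\end{thm}

\begin{proof}
By continuity we may take $\eps$ rational. The divisor $L:=K_{\sG,D}$ is pseudo-effective by Theorem~\ref{cp}(2). The letters $c$ and $C$ denote positive constants independent of $\eps$. Curvature forms are normalized to represent Chern classes.

\medskip\noindent\textbf{Step 1: A bounded family of measures.}
Take $S$ neat. By Theorem~\ref{cp}(2) and Lemma~\ref{pull}, the divisor $K_Y+D-g^*(K_S+\Delta_S)$ is pseudo-effective. We average it with $K_Y+(1-\delta)D$. This gives an integer $m$ and an ample $\bQ$-divisor $A_S$ such that
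$$R:=K_Y+\Delta-g^*A_S\quad\text{is pseudo-effective, where }\Delta:=(1-\tfrac1m)D .$$

Fix K\"ahler forms $\beta\in c_1(A)$ and $\eta\in c_1(A_S)$. Choose an effective $\bQ$-divisor $E_\eps\sim_\bQ R+\eps A$. The current $g^*\eta+[E_\eps]-\eps\beta$ represents $K_Y+\Delta$. Hence there is a probability measure $\lambda_\eps=e^{\psi_\eps}|s_\Delta|^{-2}\beta^d$ with
$$-\Ric\lambda_\eps+[\Delta]=g^*\eta+[E_\eps]-\eps\beta .$$
Here $s_\Delta$ is the canonical multivalued section of $\Delta$, measured in a fixed smooth metric.

We have $dd^c\psi_\eps\geq-C\beta$. By compactness of sup-normalized quasi-plurisubharmonic functions, $\int e^{\psi_\eps-\sup\psi_\eps}\beta^d\geq c$. So $\sup\psi_\eps\leq C$, that is,
\begin{equation}\label{dominated}
\lambda_\eps\leq C\,|s_\Delta|^{-2}\beta^d .
\end{equation}

The right-hand side is a fixed finite measure that does not charge proper subvarieties. We can therefore fix a compact set $U\subset Y\setminus D$ such that $\lambda_\eps(U)>9/10$ for all $\eps$, and near which $g$ is regular, $\sG$ is a subbundle, and $dg|_{\sG}$ has rank $p$. By compactness,
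\begin{equation}\label{subspace}
g^*\eta\geq c\beta\ \text{ on a $p$-dimensional subspace of $\sG_y$, for every }y\in U.
\end{equation}

\medskip\noindent\textbf{Step 2: The polarization.}
Fix $\eps$, and put $V:=\vol(L+\eps A)$. Apply Lemma~\ref{fujita} to $L+\eps A$ with $\tau=V/2$, taking for $\pi:Y'\to Y$ a log-resolution of $(Y,D)$ on which $g$ is a morphism. Since $L$ and $A$ are pseudo-effective,
\begin{equation}\label{numbers}
\begin{gathered}
P^d\leq2V,\qquad K_{Y'/Y}\cdot P^{d-1}\leq P^d,\\
\pi^*L\cdot P^{d-1}\leq3P^d,\qquad \eps\,\pi^*A\cdot P^{d-1}\leq3P^d .
\end{gathered}
\end{equation}

Put $\Delta':=\pi_*^{-1}\Delta+(1-1/m')\Exc(\pi)$. As $(Y,\Delta)$ is klt, we can choose $m'$ so large that $K_{Y'}+\Delta'-\pi^*(K_Y+\Delta)$ is effective.

Let $\sG'$ be the distribution induced on $Y'$. Pulling back the twisted form that defines $\sG$ gives $-c_1(\sG')\leq-\pi^*c_1(\sG)+K_{Y'/Y}$. Since also $\Exc(\pi)\leq K_{Y'/Y}$, we obtain $K_{\sG',\Delta'}\leq\pi^*L+2K_{Y'/Y}$. Thus
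\begin{equation}\label{degree}
K_{\sG',\Delta'}\cdot P^{d-1}\leq5P^d .
\end{equation}

\medskip\noindent\textbf{Step 3: The Monge--Amp\`ere equation.}
We regard $(Y',\Delta')$ as a compact K\"ahler orbifold, and fix an orbifold K\"ahler form $\omega_0\in c_1(P)$. By the choice of $\Delta'$, we can write $\pi^*\lambda_\eps=|s|^{2/a}\Omega$. Here $a$ is a positive integer, $s$ is a section with $|s|\leq1$ of a hermitian line bundle of curvature $\Theta$, and $\Omega$ is a smooth orbifold volume form with
$$-\Ric\Omega=g^*\eta-\eps\pi^*\beta+\Theta/a .$$

Let $\Omega_k$ be the probability measure proportional to $(|s|^2+1/k)^{1/a}\,\Omega$, and put $\chi_k:=(1+k|s|^2)^{-1}$. Then $\Omega_k\to\pi^*\lambda_\eps$ in $L^1$. From $dd^c\log(|s|^2+1/k)\geq-(1-\chi_k)\Theta$ we get
\begin{equation}\label{ricci}
-\Ric\Omega_k\geq g^*\eta-\eps\pi^*\beta-C_\eps\,\chi_k\,\omega_0 ,
\end{equation}
where $C_\eps$ denotes a constant independent of $k$.

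Yau's theorem holds on orbifolds \cite{Yau78,Fau19}. It gives orbifold K\"ahler forms $\omega_k=\omega_0+dd^cu_k$ with $\sup u_k=0$ and
$$\omega_k^d=(P^d)\,\Omega_k .$$

The ratios $\Omega_k/\Omega$ are bounded above uniformly in $k$, so Yau's $C^0$-estimate bounds the $u_k$ uniformly. By the Chern--Levine--Nirenberg inequality, $\int-\log|s|^2\,\omega_0\wedge\omega_k^{d-1}\leq C_\eps$. Now $\chi_k\leq1$ everywhere, and $\chi_k\leq k^{-1/2}$ outside the set $\{-\log|s|^2>\frac12\log k\}$. Hence, as in \cite{Gue16},
\begin{equation}\label{error}
\int\chi_k\,\omega_0\wedge\omega_k^{d-1}\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}

\medskip\noindent\textbf{Step 4: Two trace estimates.}
Write $\tr$ for the trace of a $(1,1)$-form with respect to $\omega_k$, and $\tr_{\sG}$ for the trace of its restriction to $\sG'$. Since $\omega_k$ is K\"ahler, the mean curvature of the orbifold tangent bundle is its Ricci curvature. The Chern--Weil formula for the saturated subsheaf defined by $\sG'$, with the second fundamental form dropped, therefore gives
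$$\frac{d\,K_{\sG',\Delta'}\cdot P^{d-1}}{P^d}\geq\int\tr_{\sG}(-\Ric\Omega_k)\,\Omega_k .$$
For semipositive forms, $0\leq\tr_{\sG}\leq\tr$. By (\ref{numbers}),
$$\int\tr(\pi^*\beta)\,\Omega_k=\frac{d\,\pi^*A\cdot P^{d-1}}{P^d}\leq\frac{3d}\eps .$$
Combining these with (\ref{degree}), (\ref{ricci}) and (\ref{error}), we find for large $k$ that
$$\int\tr_{\sG}(g^*\eta)\,\Omega_k\leq5d+3d+o(1)\leq9d .$$

\medskip\noindent\textbf{Step 5: The lower bound for the volume.}
We identify $Y'$ with $Y$ where $\pi$ is an isomorphism. For large $k$, the subset of $U$ on which $\Omega_k\leq2\lambda_\eps$ has $\Omega_k$-measure at least $4/5$. By Step 4 and Markov's inequality, it contains a point $y$ at which
$$\tr\beta\leq12d/\eps\qquad\text{and}\qquad\tr_{\sG}(g^*\eta)\leq36d .$$

The first inequality shows that all eigenvalues of $\omega_k$ with respect to $\beta$ at $y$ are at least $\eps/(12d)$. The second gives $\omega_k\geq g^*\eta/(36d)$ on $\sG_y$. By (\ref{subspace}) and the min-max principle, $p$ of the eigenvalues are then at least $c$. Using (\ref{dominated}) and (\ref{numbers}), we obtain at $y$
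$$c\,\eps^{d-p}\beta^d\leq\omega_k^d=(P^d)\,\Omega_k\leq C\,V\beta^d .$$
The constants are independent of $\eps$, so the theorem follows.
\end{proof}

Theorem~\ref{num} now follows from Proposition~\ref{core} and from Theorem~\ref{volume} applied to the core. If the core is constant, then $\Var_{\sG}(f)=0$, and Theorem~\ref{cp}(2) suffices.

\end{document}
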